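# A short proof of the five-family classification of discrete semiclassical weights of class one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dominici and Marcellán listed five families of positive discrete semiclassical weights of class one. We give a short, elementary and complete proof of this classification, including the degenerate cases and the exact value of the class. The main step is to test the Pearson equation on a binomial coefficient. In a separate final section we show that the measure need not be assumed discrete.

## 1. The theorem

### Setting

A *weight* is a function $\rho:\mathbb Z\to[0,\infty)$ that vanishes for $x<0$, has finite moments, and has at least four points in its support $S$ (see Remark 3). Put $L(P)=\sum_xP(x)\rho(x)$.

As in [1], $L$ is *semiclassical* if $\Delta(\phi L)+\psi L=0$ for some polynomials $\phi,\psi$ with $\phi$ monic. With $\lambda=\phi-\psi$, this equation says
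$$
L\big(\phi(x)P(x)\big)=L\big(\lambda(x)P(x+1)\big)\qquad\text{for every polynomial }P. \tag{P}
$$
We then call $(\phi,\lambda)$ a *Pearson pair*, of *size* $\max\{\deg\phi-2,\ \deg\psi-1\}$. The *class* of $L$ is the least size of a Pearson pair. Taking real parts of the coefficients preserves (P) and does not increase the size, so we use real pairs.

The pointwise version of (P) is the recurrence
$$
\phi(x+1)\rho(x+1)=\lambda(x)\rho(x)\qquad\text{for all }x. \tag{R}
$$
Multiplying by $P(x+1)$ and summing shows that (R) implies (P).

A *string* of $(\phi,\lambda)$ is a function $w$ with finite moments that is positive on a set $\{a,a+1,\dots,a+N\}$, where $0\le N\le\infty$, is zero elsewhere, and satisfies
$$
\phi(a)=0,\qquad \lambda(a+N)=0\ \text{ if }N<\infty,\qquad
\frac{w(x+1)}{w(x)}=\frac{\lambda(x)}{\phi(x+1)}\quad(a\le x<a+N),
$$
with nonzero denominators. A string satisfies (R). Factoring $\phi(x+a)=x\prod_j(x+\beta_j)$ and $\lambda(x+a)=c\prod_i(x+\alpha_i)$ over $\mathbb C$ gives
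$$
\frac{w(a+x)}{w(a)}=\frac{\prod_i(\alpha_i)_x}{\prod_j(\beta_j+1)_x}\,\frac{c^x}{x!}\qquad(0\le x\le N), \tag{1}
$$
where $(\alpha)_x=\alpha(\alpha+1)\cdots(\alpha+x-1)$. If $N<\infty$, one of the $\alpha_i$ equals $-N$.

The five families of [1] are the following cases of (1). Here $p=\deg\lambda$ and $q=\deg\phi$.

| Type | $(p,q)$ | Weight | Range |
|---|---|---|---|
| I. Generalized Charlier | $(0,2)$ | $\dfrac{1}{(\beta+1)_x}\dfrac{c^x}{x!}$ | $N=\infty$ and $c>0$ |
| II. Generalized Meixner | $(1,2)$ | $\dfrac{(\alpha)_x}{(\beta+1)_x}\dfrac{c^x}{x!}$ | $N=\infty$ and $c>0$; or $\alpha=-N$ |
| III. Generalized Krawtchouk | $(2,1)$ | $(\alpha)_x(-N)_x\dfrac{c^x}{x!}$ | $N<\infty$ |
| IV. Generalized Hahn, type I | $(2,2)$, $c\ne1$ | $\dfrac{(\alpha_1)_x(\alpha_2)_x}{(\beta+1)_x}\dfrac{c^x}{x!}$ | $N=\infty$ and $0<c<1$; or $\alpha_2=-N$ |
| V. Generalized Hahn, type II | $(3,3)$, $c=1$ | $\dfrac{(\alpha_1)_x(\alpha_2)_x(-N)_x}{(\beta_1+1)_x(\beta_2+1)_x}\dfrac1{x!}$ | $N<\infty$ |

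**Theorem 1.**

**(a)** *If $L$ has class one, then it has a Pearson pair of one of the types I–V, and $\rho$ is a sum of at most $\deg\phi$ strings of this pair with disjoint supports. Up to translation and a positive factor, each of these strings is the weight in the corresponding row, with the stated range.*

*In particular, if $\rho(0)>0$ and $\phi$ does not vanish on $S\setminus\{0\}$, then $\rho/\rho(0)$ is itself one of the five weights.*

**(b)** *Conversely, let the weight $\rho$ be a sum of strings of one pair of type I–V. Then $L$ has class at most one. The class is exactly one if and only if no common linear factor of $\phi(x+1)$ and $\lambda(x)$ can be cancelled with (R) remaining true.*

*For a single string, this means that $\alpha_i\ne\beta_j+1$ for all $i,j$, where one parameter equal to $-N$ is left out of the $\alpha_i$ if $N<\infty$.*

The last sentence of (a) is the list in [1, §4], which is obtained there by dividing by $\phi(x+1)$. The "singular limits" of [1] are sums of two strings. Without sums the classification is false (Remark 1).

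### Previous work

The five families are due to Dominici and Marcellán [1]. The derivation in their 2012 preprint is brief but incomplete. It passes from (P) to (R) without proof, assumes $\phi(0)=0$, and does not check that the listed pairs have least size. The first of these steps is not formal, since it fails for signed weights (Remark 2). The preprint's abstract speaks of "all possible solutions" of the Pearson equation, whereas the journal's abstract speaks of "particular solutions".

The sequel [2] is the simplest systematic treatment I know. It assumes from the outset that the weight has the form (1), and defines the class from the associated pair. It then uses the convergence theory of ${}_pF_q$, and treats added masses, truncations and other modifications one at a time with Stieltjes transforms. The degree count in Step 2 below is essentially the one in [2, §2].

Sums of two strings occur in the bi-lattice examples of Smet and Van Assche [3]. For class zero they occur in the work of Castillo and Gordillo-Núñez [4]. Identity (P) is of Stein–Chen type [5], and factorial moments are a standard tool in this subject [2].

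### What is new

I know of no earlier complete proof of Theorem 1 starting from (P). The proof below makes three simplifications.

1. One identity, (2), yields the recurrence, the boundary conditions, the termination of types III and V, and the bound $c<1$ for infinite strings of type IV.
2. Cutting the support at the zeros of $\phi$ handles all degenerate cases at once. It replaces five separate point-mass computations in [1], and includes weights missing there.
3. A $2\times2$ determinant gives the exact class. Stieltjes transforms and Maroni's reduction criterion (quoted in [1, §2]) are not needed.

No result about orthogonal polynomials, moment problems or hypergeometric functions is used. Section 2 contains the whole proof. Section 4 extends the theorem to arbitrary positive measures on $\mathbb R$, which also appears to be new.

## 2. Proof of Theorem 1

### Step 1. Test on a binomial coefficient

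**Lemma.** *If a weight satisfies (P), then $\rho(x)=O(\theta^x)$ for some $0<\theta<1$, and (R) holds.*

*Proof.* Take $P(x)=\binom{x}{n+1}$ in (P). Pascal's rule gives
$$
\sum_{x\ge n}\psi(x)\binom{x}{n+1}\rho(x)=\sum_{x\ge n}\lambda(x)\binom xn\rho(x). \tag{2}
$$
For large $n$, neither $\psi$ nor $\lambda$ changes sign on $[n,\infty)$, so there is no cancellation on either side.

*Suppose $\deg\lambda\le\deg\psi$.* Then $\psi\ne0$, and $|\lambda|\le K|\psi|$ for large $x$, with some $K>0$. Put $A_n=\sum_x|\psi(x)|\binom xn\rho(x)$. By (2), $A_{n+1}\le KA_n$ for large $n$. Hence, for $0<u<1/K$,
$$
\sum_x|\psi(x)|(1+u)^x\rho(x)=\sum_nA_nu^n<\infty .
$$
So $\rho$ decays geometrically.

*Suppose $\deg\lambda>\deg\psi$.* Then $x|\psi|\le K|\lambda|$ for large $x$. Put $B_n=\sum_x|\lambda(x)|\binom xn\rho(x)$. Since $\binom x{n+1}\le\frac{x}{n+1}\binom xn$, identity (2) gives $B_n\le\frac K{n+1}B_n$ for large $n$. So $B_n=0$ for large $n$, and $S$ is finite.

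In both cases the power series
$$
E(t)=\sum_{x\ge0}\big[\phi(x)\rho(x)-\lambda(x-1)\rho(x-1)\big]t^x
$$
has radius of convergence greater than $1$. By (P), all its derivatives vanish at $t=1$. Thus $E=0$, which is (R). ∎

### Step 2. Count degrees

Let $d=\max(p,q)$. If $\phi$ and $\lambda$ have different leading terms, then $\deg\psi=d$. Otherwise $\deg\psi<d=\deg\phi$. Therefore
$$
\text{size}=\begin{cases}d-1&\text{if the leading terms differ,}\\ d-2&\text{if they agree.}\end{cases} \tag{3}
$$

Consider a Pearson pair of size at most one. By (R), $\phi(\min S)=0$, so $q\ge1$. Neither $\lambda$ nor $\psi$ is zero: in either case (R) would give $\phi\rho=0$, whereas $\phi$ has at most three zeros. (Since $L(\psi)=0$, the requirement $\deg\psi\ge1$ in [1] is therefore automatic.)

By (3), size one means either $d=2$ with different leading terms, or $d=3$ with equal leading terms. The first alternative gives types I–IV, and the second gives type V.

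### Step 3. Cut the support at the zeros of $\phi$

If $x\in S$ and $\phi(x)\ne0$, then $x-1\in S$ by (R). So, moving left from any point of $S$, we stay in $S$ until we reach a zero of $\phi$. Group the points of $S$ by the first zero $a$ reached. This splits $S$ into at most $q$ blocks $\{a,\dots,a+N\}$, in each of which $\phi$ vanishes only at $a$.

If $N<\infty$, then $a+N+1$ either lies outside $S$ or is a zero of $\phi$. In both cases (R) gives $\lambda(a+N)=0$. So the restriction of $\rho$ to each block is a string, and has the form (1).

If $N=\infty$, the positive ratio $\rho(x+1)/\rho(x)$ is asymptotic to $cx^{p-q}$. By the Lemma its limit is less than $1$. Hence $c>0$, and either $p<q$, or $p=q$ and $c<1$. Finally, in type I the polynomial $\lambda$ has no zero, so $N=\infty$. This gives the last column of the table and proves (a).

### Step 4. The converse and the exact class

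A sum of strings satisfies (R), hence (P), so its class is at most one. If a linear factor can be cancelled from (R), then (3) shows that the size drops.

Conversely, suppose there is a Pearson pair $(\tilde\phi,\tilde\lambda)$ of size less than one. By the Lemma it also satisfies (R). Hence the determinant
$$
W(x)=\phi(x+1)\tilde\lambda(x)-\tilde\phi(x+1)\lambda(x)
$$
vanishes on $S\cup(S-1)$, a set of at least five points. But $\deg W\le4$. Indeed, (3) gives $d\le3$ and $\tilde d\le2$; and if both are equalities, then each pair has equal leading terms, so the terms in $x^5$ cancel.

Thus $W=0$, and we can write
$$
\big(\phi(x+1),\lambda(x)\big)=g\cdot(U,V),\qquad
\big(\tilde\phi(x+1),\tilde\lambda(x)\big)=\tilde g\cdot(U,V),
$$
with $U,V$ coprime and $g,\tilde g$ monic. By (3), $\deg\tilde g<\deg g$.

Put $e(x)=U(x)\rho(x+1)-V(x)\rho(x)$. The two recurrences say that $ge=\tilde ge=0$. So $e$ is nonzero at fewer than $\deg g$ points, all of them zeros of $g$. Hence some linear factor can be removed from $g$ with $ge=0$ remaining true. This proves the criterion in (b).

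Now take a single string, translated so that $a=0$. A cancellation does not affect (R) for $0\le x<N$, where $\phi(x+1)\ne0$. Nor does it affect (R) for $x<-1$ or $x>N$, where both sides vanish. At $x=-1$ and $x=N$, the recurrence survives exactly when a factor $x+1$ remains in $\phi(x+1)$ and, if $N<\infty$, a factor $x-N$ remains in $\lambda$. So cancellation is possible exactly when one of the other factors $x+\alpha_i$ equals some $x+\beta_j+1$. ∎

## 3. Remarks on the statement

**1. Sums of strings are needed.** Fix $c>0$, an integer $k\ge1$, and $M>0$ with $M\ne1$. Let
$$
\rho(x)=\frac{c^x}{x!}\quad(0\le x<k),\qquad \rho(x)=M\,\frac{c^x}{x!}\quad(x\ge k).
$$
This is a sum of two strings of the type II pair $\phi=x(x-k)$, $\lambda=c(x+1-k)$. Cancelling $x+1-k$ destroys (R) at $x=k-1$, so the class is one. It is not a single string of any pair, because $\rho(x+1)/\rho(x)$ differs from the rational function $c/(x+1)$ at exactly one point.

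For $k=1$ this is, up to a factor, the Charlier weight with a modified mass at $0$, one of the singular limits in [1]. The cases $k\ge2$ are not in the preprint [1].

**2. Positivity is needed in the Lemma.** The function $\exp(-(1-t)^{-1/2})$ is smooth on the closed unit disc, and all its derivatives vanish at $t=1$. Its Taylor coefficients at $0$ therefore form a nonzero, rapidly decreasing real sequence whose moments all vanish. Adding this sequence to the Charlier weight preserves (P) and destroys (R).

**3. Small supports.** The definitions in [1] require $L$ to be regular, which forces $S$ to be infinite, but the list there also contains weights on $\{0,\dots,N\}$. We cover both. The cases $N=1,2$ are omitted because they have class zero. For $N=1$, take $\phi=x$ and $\lambda$ a multiple of $x-1$. For $N=2$, take $\phi=x(ux+v)$ and $\lambda=(x-2)(ux+v')$; then (R) consists of two homogeneous linear equations in three unknowns.

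**4. Parameters.** The exact positivity condition in (1) is
$$
\frac{c\prod_i(x+\alpha_i)}{\prod_j(x+\beta_j+1)}>0\qquad(x\in\mathbb Z,\ 0\le x<N).
$$
At $x=0$ it gives the sign conditions of [1]:

- $\beta>-1$ in type I;
- $\alpha(\beta+1)>0$ in type II with $N=\infty$;
- $\alpha_1\alpha_2(\beta+1)>0$ in type IV with $N=\infty$;
- $\alpha_1\alpha_2(\beta_1+1)(\beta_2+1)<0$ in type V.

The further restrictions displayed in [1] select subfamilies. For example, type III is listed there with $c=1$, although [1, §4.3] uses general $c$, as we do.

## 4. Arbitrary positive measures

The functionals in [1] are sums over $\mathbb N_0$, but the text also speaks of countable subsets of $\mathbb R$. The following result covers that reading. In fact no hypothesis on the support is needed.

**Theorem 2.** *Let $\mu\ne0$ be a positive Borel measure on $\mathbb R$ with finite moments, and suppose that $L(P)=\int P\,d\mu$ satisfies (P). After a reflection $x\mapsto-x$ if necessary, with the corresponding change of pair, $\mu$ is carried by the sets $a+\mathbb N_0$, where $a$ runs over the real zeros of $\phi$. Its masses $\rho(x)=\mu(\{x\})$ decay geometrically and satisfy (R) for all real $x$.*

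*Consequently, up to reflection, Theorem 1 holds for all such measures with at least four support points, with strings allowed to start at any real zero of $\phi$.*

*Proof.* **Exponential moments.** Write $\phi=\sum\phi_jx^j$ and $\lambda=\sum\lambda_jx^j$. By (P), the nonzero formal series $M(z)=\sum_nL(x^n)z^n/n!$ satisfies
$$
\sum_{j=0}^d(\phi_j-\lambda_je^z)M^{(j)}(z)=0 .
$$
In particular $d\ge1$. The coefficient $\phi_d-\lambda_de^z$ has at most a simple zero at $z=0$. So $Y=(M,M',\dots,M^{(d-1)})^T$ satisfies $zY'=C(z)Y$, with a matrix $C$ analytic near $0$.

We use the classical convergence argument at a regular singular point (cf. [6, Ch. 4]). Write $Y=\sum Y_nz^n$ and $C=\sum C_kz^k$, and choose $r>0$ with $K=\sum\|C_k\|r^k<\infty$. Since $nY_n=\sum_{k\le n}C_kY_{n-k}$, the numbers $y_n=\|Y_n\|r^n$ satisfy
$$
ny_n\le K\max_{j\le n}y_j .
$$
For $n>K$, therefore, $y_n$ cannot exceed all its predecessors. So $(y_n)$ is bounded, and $M$ converges for $|z|<r$. By monotone convergence, $\int\cosh(tx)\,d\mu<\infty$ for $0<t<r$. Fix such a $t$.

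**The equation holds for measures.** The function $\int(\phi(x)-e^z\lambda(x))e^{zx}\,d\mu$ is analytic for $|\operatorname{Re}z|<r$. Its Taylor series at $0$ vanishes by (P), so the function vanishes on the imaginary axis. By uniqueness of Fourier transforms,
$$
\int\phi(x)f(x)\,d\mu=\int\lambda(x)f(x+1)\,d\mu\qquad\text{for every bounded Borel }f. \tag{4}
$$
Indicator functions of points give (R). This applies to every Pearson pair of $L$.

**The support.** Let $\ell=\lim_{|x|\to\infty}|\lambda(x)/\phi(x+1)|\in[0,\infty]$. If $\ell>1$, reflect. This replaces the pair by a constant multiple of $(\lambda(-x),\phi(-x))$, preserves its size by (3), and replaces $\ell$ by $1/\ell$. So we may assume $\ell\le1$.

Choose $T$ so that $\phi$ has no zero in $(-\infty,T]$ and $|\lambda(x)/\phi(x+1)|\le e^{t/2}$ for $x\le T-1$. Put $F(y)=\mu((-\infty,y])$. For $y\le T$, apply (4) with $f=1/\phi$ on $(-\infty,y]$ and $f=0$ elsewhere. This gives $F(y)\le e^{t/2}F(y-1)$. The exponential moment gives $F(T-n)=O(e^{-nt})$, so
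$$
F(T)\le e^{nt/2}F(T-n)\longrightarrow0 .
$$
Thus $\operatorname{supp}\mu$ is bounded below.

If $x\in\operatorname{supp}\mu$ and $\phi(x)\ne0$, then (4) gives $x-1\in\operatorname{supp}\mu$. Hence every point of the support lies in $a+\mathbb N_0$ for some zero $a$ of $\phi$. The masses decay geometrically because of the exponential moment.

Steps 2–4 use only (R), geometric decay, and the fact that the support has a least point and at least four points. They therefore apply unchanged. ∎
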